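\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{CONNES' THEOREM FOR MONOTONE COMPLETE C*-ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a properly infinite, monotone complete $C^*$-algebra with a separable state space. Suppose that $M$ is injective or, more generally, has the weak expectation property. We prove that every countable subset of $M$ lies in the monotone $\sigma$-closure of a copy of the Fermion algebra. Hence an injective factor with a separable state space, whether or not it is a von Neumann algebra, is strongly hyperfinite if, and only if, it is countably generated. This extends Connes' theorem on injective factors to algebras with no normal states, and answers a question of Sait\^o and Wright. An example shows that countable generation is not automatic. We also prove, with no separability assumption, that a properly infinite monotone complete algebra has the weak expectation property precisely when its identity map factors approximately, in norm, through normal maps out of $L(\ell^2)$.
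\end{abstract}
\maketitle

\section{Introduction: injective factors}

A $C^*$-algebra is \emph{monotone complete} when every bounded increasing net of self-adjoint elements has a supremum. Von Neumann algebras have this property, and so do all injective $C^*$-algebras. A monotone complete algebra with trivial centre is a \emph{factor}, and it is \emph{wild} if it is not a von Neumann algebra. Wild injective factors arise naturally. The injective envelope \cite{Ham} of a separable prime $C^*$-algebra is either $L(H)$ or a wild factor, see \cite{AF}. There are $2^{\mathfrak c}$ essentially different injective factors which are \emph{small}, that is, which embed as operator systems in $L(\ell^2)$; here $\mathfrak c=2^{\aleph_0}$. See \cite{SW07}.

In this setting a separable predual is replaced by a separable state space. Algebras with a separable state space are called \emph{almost separably representable}. They include all small algebras. For von Neumann algebras the condition is equivalent to separability of the predual \cite{Ak}. A wild factor which satisfies it is of Type III, by a theorem of Wright; see \cite[Section 1]{SW}.

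A subset \emph{generates} a monotone complete algebra if no proper monotone closed $*$-subalgebra contains it. Following \cite{SW}, the algebra is \emph{approximately finite dimensional} (AFD) if it is generated by an increasing sequence of finite dimensional subalgebras. It is \emph{strongly hyperfinite} if these can be taken to be full matrix algebras.

Connes \cite{Co} proved that an injective von Neumann factor with separable predual is strongly hyperfinite. Sait\^o and Wright \cite{SW} ask how injectivity and approximate finite dimensionality are related for almost separably representable wild factors. They announce there that a hyperfinite wild factor need not be injective. This leaves the implication which is the substance of Connes' theorem, from injectivity to hyperfiniteness. The finite dimensional approximations in \cite{SW} come from generic dynamics \cite{SWW} and require a presentation of the factor as a cross-product. We know of no earlier result which derives them, for a wild factor, from an abstract hypothesis.

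Our main result, Theorem 8.3, does this. \emph{If a properly infinite, almost separably representable, monotone complete $C^*$-algebra has the weak expectation property, then each of its countable subsets lies in a strongly hyperfinite, monotone closed subalgebra.} Injective algebras have the weak expectation property. So \emph{for an almost separably representable injective factor, being strongly hyperfinite, being AFD and being countably generated are all equivalent} (Corollary 8.4).

A von Neumann algebra with separable predual is always countably generated. In Section 9 we give a small injective factor which is not, so this hypothesis cannot be dropped. We also show there, assuming the continuum hypothesis, that a wild factor can be both injective and countably generated. No extra axiom is used elsewhere.

\section{Introduction: approximation without normal states}

The proofs of Connes' theorem, for example \cite{Co,Ha,Po}, use normal states throughout. A wild factor has none, and this causes two difficulties.

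The first is to find approximations at all. A state gives a von Neumann algebra, but that algebra need not be injective, and operators constructed in it need not come from the original algebra. As in Popa's proof \cite{Po}, we assemble an approximation from matricial pieces. But we cannot add up their errors with a state. Instead we maintain an operator inequality, modelled on the Caccioppoli inequality for subsolutions of an elliptic equation (Section 5). This survives monotone limits and can then be evaluated at any state. The Laplacian is built from the modular group of that state (Section 6), and is made symmetric by a grading suggested by Takesaki duality \cite{Ta}. The weak expectation property ensures that the pieces cover a fixed proportion of the state. This step (Section 4) uses the calculus of Pusz and Woronowicz \cite{PW}. It is a close relative of Haagerup's work on self-polar forms, for which see \cite{Pi} and the appendix of \cite{BMO}.

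The second difficulty is that each approximation has infinitely many pieces. We fit successive approximations together by a one-sided intertwining, in the manner of Elliott \cite{El}. Each stage perturbs the earlier ones, and a limit of perturbations need not preserve an infinite sum. So the pieces might, in the end, cover nothing. To prevent this we express the fact that they cover by inequalities in a finitely generated $C^*$-algebra. Every homomorphism preserves these inequalities. The result is Proposition 7.2(b), on which the proof turns. A variant of the argument for Pedersen's up-down theorem \cite[2.4]{Pe} then shows that the resulting AF algebra generates enough.

\section{Monotone closures and infinite matrices}

Throughout, $M$ is a monotone complete $C^*$-algebra. It is an $AW^*$-algebra, and each map $y\mapsto b^*yb$ preserves suprema of bounded increasing nets. When $M$ is properly infinite, $1$ is the sum of a sequence of orthogonal projections equivalent to $1$ \cite[\S17]{Be}.

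A \emph{$\sigma$-subalgebra} is a $C^*$-subalgebra which contains the supremum of each of its bounded increasing sequences. It contains the range projections of its elements, and so the join and meet of any sequence of its projections. We write $\sigma(X)$ for the smallest $\sigma$-subalgebra containing $X$. If $M$ is almost separably representable then every $\sigma$-subalgebra is monotone closed \cite[Section 3]{SW}.

We put $|y|^2=y^*y$, $\re y=(y+y^*)/2$ and, for a state $\mu$, $\|y\|_\mu=\mu(y^*y)^{1/2}$. A \emph{symmetry} is a self-adjoint unitary. We abbreviate ``unital completely positive'' to u.c.p.

In the next two lemmas $(e_n)$ is an increasing sequence of projections with supremum $1$.

\begin{lemma}
Let $(x_n)$ be a bounded sequence with $x_n=e_nx_{n+1}e_n$. There is a unique $x\in M$ with $e_nxe_n=x_n$ for all $n$. It has norm $\sup\|x_n\|$ and lies in $\sigma(\{e_n,x_n:n\ge1\})$.
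\end{lemma}

\begin{proof}
Suppose $\|e_nxe_n\|\le\gamma$ for all $n$. Then $e_nx^*e_mxe_n\le\gamma^2$ for $m\ge n$. So $\|xe_n\|\le\gamma$, that is, $xe_nx^*\le\gamma^2$. Hence $\|x\|\le\gamma$. This gives the norm and uniqueness.

By linearity we may assume $e_n\le x_n\le2e_n$. Let $y_n$ be the inverse of $x_n$ in $e_nMe_n$. For $m\ge n$, $x_m^{1/2}y_nx_m^{1/2}$ is a projection below $e_m$, so $y_n\le y_m$. Let $y=\sup y_n$. Then $\frac12\le y\le1$, and $x=y^{-1}$ lies in the stated $\sigma$-subalgebra. Put $d_m=y_m+1-e_m-y$. For $m\ge n$,
\[
b:=e_nxe_n-x_n=e_nxd_m(x_m+1-e_m)e_n .
\]
So $bb^*\le4e_nxd_m^2xe_n$. But $d_m^2\le2(1-e_m)+2(y-y_m)$, which decreases to $0$. Hence $b=0$.
\end{proof}

\begin{lemma}
Let $(b_k)$ be a bounded sequence in $\bigcup e_nMe_n$ such that $(b_ke_n)_k$ and $(b_k^*e_n)_k$ converge in norm for each $n$. Then their limits are $be_n$ and $b^*e_n$ for a unique $b\in M$, the \emph{strict limit} of $(b_k)$. Strict limits respect sums, products and adjoints.
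\end{lemma}

\begin{proof}
Apply Lemma 3.1 to $x_n=\lim_ke_nb_ke_n$ to obtain $b$. Each $e_m$ annihilates $be_n-\lim_kb_ke_n$ on the left, so this element is zero. The same holds for adjoints. If $b'$ is another strict limit then $b'e_n$ is in the norm closure of $\bigcup e_mMe_m$. So $b_kb'e_n\to bb'e_n$, which gives the assertion about products.
\end{proof}

Let $e$ be a projection and let $\iota_1,\iota_2,\dots$ be partial isometries with initial projection $e$ and orthogonal ranges. Put $f=\sum\iota_j\iota_j^*$. Let $F$ be a finite dimensional unital subalgebra of $eMe$. By Lemma 3.2, the map $[y_{ij}]\mapsto\sum\iota_iy_{ij}\iota_j^*$ on finite matrices extends to a unital embedding of $F\otimes L(\ell^2)$ in $fMf$. In particular we regard $L(\ell^2)$ as a subalgebra of $fMf$. This embedding is normal, because the finite sections of a net decreasing to $0$ tend to $0$ in norm.

Suppose also that $ef=0$. By Lemma 3.1, each column $(v_j)$ over $eMe$ with $\sum v_j^*v_j$ bounded determines an element $v\in fMe$ with $\iota_j^*v=v_j$ and $v^*v=\sum v_j^*v_j$.

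For von Neumann algebras, the passage from finite dimensional algebras to matrix algebras in the next lemma goes back to Elliott and Woods \cite{EW}.

\begin{lemma}
Suppose that $\iota_1=e$ and $\sum\iota_j\iota_j^*=1$. Let $A$ be a unital AF subalgebra of $eMe$. Then $M$ contains a unital copy $\mathcal F$ of the Fermion algebra such that $\sigma(\mathcal F)$ contains $A$ and every $\iota_j$.
\end{lemma}

\begin{proof}
Let $(F_n)$ be increasing, unital, finite dimensional subalgebras with dense union in $A$. Put $d_n=\sum_{j\le n}\iota_j\iota_j^*$ and $G_0=\mathbb C1$. Suppose that $G_{n-1}$ is a unital copy of $\mathbb M_{2^k}$ in $F_n\otimes L(\ell^2)$. Write $F_n\otimes L(\ell^2)$ as a finite direct sum $\bigoplus_rL(\mathbb C^{2^k}\otimes H_r)$, with $G_{n-1}$ acting on the first tensor factor. Each $H_r$ is separable and infinite dimensional. The range of the $r$th component of $d_n$ lies in $\mathbb C^{2^k}\otimes V_r$ for some finite dimensional $V_r\subset H_r$.

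Choose $l\ge1$ and mutually orthogonal subspaces $W_r\subset\mathbb C^{2^l}$ with $\dim W_r=\dim V_r$. Identify $H_r$ with $\mathbb C^{2^l}\otimes\ell^2$ so that $V_r=W_r\otimes\delta_1$. Let $G_n=\mathbb M_{2^k}\otimes\mathbb M_{2^l}\otimes1$, acting in the same way in every summand. A projection $q\le d_n$ in $F_n\otimes L(\ell^2)$ is given by projections on the spaces $\mathbb C^{2^k}\otimes W_r$. Their sum is a projection $q_n\in G_n$ with $q_nd_n=q$. Hence $q\le q_n\le q+1-d_n$.

Let $\mathcal F$ be the closure of $\bigcup G_n$. Each projection $q\le d_m$ in $F_m\otimes L(\ell^2)$ equals $\bigwedge_{n\ge m}q_n$, and so lies in $\sigma(\mathcal F)$. The closed span of these projections contains $A$ and every $\iota_j$.
\end{proof}

\section{The weak expectation property}

A unital $C^*$-algebra $B\subset L(H)$ has Lance's \emph{weak expectation property} (WEP) \cite{La} if some u.c.p.\ map $\Phi:L(H)\to B^{**}$ is the identity on $B$. This does not depend on the faithful representation. It clearly holds when $B$ is injective.

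Let $\nu$ be a state of a $C^*$-algebra. Let $H_\nu$ be the Hilbert space obtained from the algebra with the form
\[
(y|z)_\nu=\nu(z^*y)+\nu(yz^*).
\]
Define $R_\nu$ on $H_\nu$ by $(R_\nu y|z)_\nu=\nu(z^*y)$, so that $0\le R_\nu\le1$. By Kaplansky's density theorem, passing to the second dual does not change $H_\nu$ or $R_\nu$.

Let $\lambda$ be a normal state of $L(H)$. Take an orthonormal basis $(\xi_p)$ of eigenvectors for its density, with eigenvalues $\lambda_p\ge0$, and write $y_{pq}=\langle y\xi_q,\xi_p\rangle$. Then $(y|y)_\lambda=\sum(\lambda_p+\lambda_q)|y_{pq}|^2$, and $R_\lambda$ multiplies $y_{pq}$ by $\lambda_q/(\lambda_p+\lambda_q)$. Terms with $\lambda_p=\lambda_q=0$ are omitted.

\begin{lemma}
Let $B\subset L(H)$ have the WEP and let $\mu$ be a state of $B$. There is a net of states $\lambda$ of $L(H)$, with densities of finite rank, such that
\[
(\varphi(R_\lambda)y|z)_\lambda\to(\varphi(R_\mu)y|z)_\mu\qquad(y,z\in B,\ \varphi\in C[0,1]).
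\]
In particular, $\lambda(y)\to\mu(y)$ for $y\in B$.
\end{lemma}

\begin{proof}
For $\gamma>0$ let $\varphi_\gamma(r)=\gamma r(1-r)/(r+\gamma(1-r))$. By spectral theory,
\[
P_\nu^\gamma(y):=(\varphi_\gamma(R_\nu)y|y)_\nu=\inf\{\nu(b^*b)+\gamma\nu(dd^*):b+d=y\}.
\]
Here $b,d$ range over the algebra on which $\nu$ is defined or, equally well, its second dual. Thus $P_\lambda^\gamma(y)$ is concave in $\lambda$. Also $\limsup P^\gamma_\lambda(y)\le P^\gamma_\mu(y)$ whenever $y\in B$ and $\lambda|_B\to\mu$.

We claim that some net of finite rank states has $\lambda|_B\to\mu$ and $\liminf P^\gamma_\lambda(y)\ge P_\mu^\gamma(y)$ for all $y\in B$ and $\gamma>0$. Suppose not. Then, for finitely many self-adjoint $w_i\in B$ and pairs $(y_j,\gamma_j)$, the point $((\mu(w_i)),(P^{\gamma_j}_\mu(y_j)))$ is outside the closure of the convex set
\[
\{((\lambda(w_i)),(r_j)):\lambda\text{ of finite rank},\ r_j\le P_\lambda^{\gamma_j}(y_j)\}.
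\]
A separating functional has non-negative coefficients on the $r_j$, which we absorb into the $y_j$. So there is a self-adjoint $W\in B$ with
\begin{equation}\label{sep}
\sum_jP_\lambda^{\gamma_j}(y_j)\le\lambda(W),\qquad\sum_jP_\mu^{\gamma_j}(y_j)>\mu(W)
\end{equation}
for all $\lambda$ of finite rank. Since $P^\gamma_\lambda(y)=\sum\gamma\lambda_p\lambda_q(\lambda_q+\gamma\lambda_p)^{-1}|y_{pq}|^2$, truncation of the density extends the first inequality to all normal states.

Let $\mathcal C$ be the set of self-adjoint operators on $H$ which dominate $\sum_j(b_j^*b_j+\gamma_jd_jd_j^*)$ for some decompositions $y_j=b_j+d_j$ in $L(H)$. It is convex and closed upwards. A bound on the operator bounds the $b_j$ and $d_j$, so $\mathcal C$ meets each closed ball in a weak$^*$ closed set. By the Krein--\v Smulian theorem, $\mathcal C$ is weak$^*$ closed. The first inequality in \eqref{sep} says that $\lambda(W)\ge\inf\lambda(\mathcal C)$ for every normal state. Hence $W\in\mathcal C$. Applying $\Phi$ and the Schwarz inequality gives
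\[
W\ge\sum_j\big(\Phi(b_j)^*\Phi(b_j)+\gamma_j\Phi(d_j)\Phi(d_j)^*\big),\qquad\Phi(b_j)+\Phi(d_j)=y_j .
\]
This contradicts the second inequality in \eqref{sep}, and the claim follows.

By polarisation, our net has the required property when $\varphi$ is affine or is some $\varphi_\gamma$. The span of these functions contains $(r-s)^{-1}$ for every $s>1$, so it is dense in $C[0,1]$.
\end{proof}

\section{Exhaustion by matrix models}

In this section $B$ is any unital $C^*$-algebra and $x_1,\dots,x_n$ are symmetries in $B$. Fix $K\in\mathbb N$ and $\theta>0$, and put $t_k=\exp(k\theta/2)$. Fix contractions $a_{ik}\in B$, for $1\le i\le n$ and $|k|\le K$, with $a_{i,-k}=a_{ik}^*$. Let $B_0$ be the unital $C^*$-algebra which they generate. Unlabelled sums run over $i$ and $k$. Define
\[
G_a=\sum t_ka_{ik}^*a_{ik},\qquad\mathcal L(y)=\sum t_ka_{ik}^*ya_{ik}-\tfrac12(G_ay+yG_a).
\]

\begin{definition}
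A \textbf{model} $\m$ of size $d$ consists of a u.c.p.\ map $\alpha:B\to\mathbb M_d$ and a diagonal matrix $D$ with integer entries, such that
\[
\alpha(x_i)=\sum_{|k|\le K}m_{ik},\qquad[D,m_{ik}]=km_{ik}.
\]
\end{definition}

The $m_{ik}$ are the Fourier coefficients of $\alpha(x_i)$ for the circle action generated by $D$. So they are contractions and $m_{i,-k}=m_{ik}^*$. For a model $\m$ and a column $v\in B^d$, define
\begin{align*}
Q_\m&=\tfrac12\sum\big|t_k^{1/2}\,1\otimes a_{ik}-t_{-k}^{1/2}\,m_{ik}^T\otimes1\big|^2\in\mathbb M_d\otimes B_0,\\
E_\m(v)&=\sum t_k|m_{ik}v-va_{ik}|^2\in B,
\end{align*}
where $T$ denotes the transpose. Let $\Psi=\operatorname{diag}(\psi_1,\dots,\psi_d)$ be the positive multiple of $\exp(-\theta D/2)$ with $\sum_p\psi_p^2=1$. For $Z\in\mathbb M_d\otimes B$ put $\tau(Z)=\sum_p\psi_p^2Z_{pp}$.

\begin{lemma}
Let $Z\in\mathbb M_d\otimes B_0$ be positive, and let $\m'$ be the direct sum of $d$ copies of $\m$. There is a column $v\in B_0^{d^2}$ with
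\[
v^*v=\tau(Z),\qquad E_{\m'}(v)=\mathcal L(v^*v)+2\re\tau(ZQ_\m).
\]
\end{lemma}

\begin{proof}
Let $\mathbb M_d\otimes B$ act on the right of $B^d$ by $(u\cdot Z')_q=\sum_pu_pZ'_{pq}$. Then $u\cdot(y^T\otimes b)=yub$. Put $G_m=\sum t_km_{ik}^*m_{ik}$. Expanding $Q_\m$, and using $t_kt_{-k}=1$ and the substitution $k\mapsto-k$, we get
\[
u\cdot Q_\m=\tfrac12G_mu+\tfrac12uG_a-\sum m_{ik}^*ua_{ik}.
\]
Expanding $E_\m$ gives, for $v\in B^d$,
\[
E_\m(v)-\mathcal L(v^*v)=2\re v^*\Big(\tfrac12G_mv+\tfrac12vG_a-\sum t_km_{ik}^*va_{ik}\Big).
\]
Now $t_km_{ik}^*\Psi=\Psi m_{ik}^*$, and $\Psi$ commutes with $G_m$. So when $v=\Psi u$ the right side equals $2\re u^*\Psi^2(u\cdot Q_\m)$.

Let $u^{(r)}\in B_0^d$ have entries $u^{(r)}_p=(Z^{1/2})_{rp}$. Then $\sum_ru^{(r)*}\Psi^2(u^{(r)}\cdot Z')=\tau(ZZ')$ for every $Z'$. So we may take $v=\bigoplus_r\Psi u^{(r)}$.
\end{proof}

\begin{proposition}
Let $c>0$. There are models $\m_j$ and columns $v_j$ over $B_0$ such that $h_N=\sum_{j\le N}v_j^*v_j$ and $E_N=\sum_{j\le N}E_{\m_j}(v_j)$ have the following properties.

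(i) For every $N$, $h_N\le3$ and $E_N\le\mathcal L(h_N)+3c$.

(ii) For every model $\m$ and $\eta>0$, we have $Q_\m+c\,1\otimes h_N\ge c-\eta$ for all large $N$.
\end{proposition}

\begin{proof}
Choose countably many models whose tuples $(m_{ik})$ are dense among those of all models, for each size. List them so that each occurs infinitely often. Starting from $h_0=E_0=0$, we maintain the inequality
\begin{equation}\label{cacc}
E_N+ch_N^2\le\mathcal L(h_N)+3ch_N .
\end{equation}
Suppose $h=h_N$ has been constructed, and let $\m$ be the next model in the list. Put
\[
Y=c(1-1\otimes h)-Q_\m,\qquad Z=c^{-1}Y_+,\qquad b=\tau(Z).
\]
Then $0\le Z\le1$ and $0\le b\le1$. Let $\m_{N+1}$ and $v_{N+1}$ be given by Lemma 5.2, so that $h_{N+1}=h+b$. Since $ZY\ge0$,
\[
E_{N+1}-E_N\le\mathcal L(b)+c(2b-bh-hb).
\]
Also $h_{N+1}^2-h^2\le bh+hb+b$. So \eqref{cacc} holds for $N+1$.

Take a state $\omega$ with $\omega(h_N)=\|h_N\|$. Then $\omega(h_NG_a)=\omega(G_ah_N)=\|h_N\|\omega(G_a)$, so $\omega(\mathcal L(h_N))\le0$. Now \eqref{cacc} gives $\|h_N\|^2\le3\|h_N\|$. Since $3h_N-h_N^2\le3$, (i) follows.

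Return to the inductive step, and let $\kappa=d^{-1}\min\psi_p^2$. We have $Z\le d\,1\otimes\sum_pZ_{pp}$, so $1\otimes b\ge\kappa Z$. Hence
\[
c(1-1\otimes h_{N+1})-Q_\m\le Y-\kappa Y_+\le(1-\kappa)\|Y_+\|.
\]
Thus $\|(c(1-1\otimes h_N)-Q_\m)_+\|$, which decreases with $N$, is reduced by at least the factor $1-\kappa$ each time $\m$ is used. This proves (ii) for the listed models. It follows for all models by density.
\end{proof}

\section{Modular decompositions}

We now choose the elements $a_{ik}$. In this section $B$ has the WEP, and $\mu$ is a state of $B$ whose support $p_\mu\in B^{**}$ commutes with the symmetries $x_1,\dots,x_n$. Represent $\mathcal N=p_\mu B^{**}p_\mu$ by the GNS construction for $\mu$, with cyclic and separating vector $\xi$ and modular operator $\Delta$; see \cite{Ta}. The map $y\mapsto p_\mu yp_\mu$ is an orthogonal projection on $H_\mu$ which commutes with $R_\mu$ and fixes each $x_i$. Its range is identified, by $y\mapsto y\xi$, with the domain of $\Delta^{1/2}$. On this range $R_\mu=(1+\Delta)^{-1}$.

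Fix $K_0\in\mathbb N$. Let $K\ge K_0$ and $\theta=K_0/K$. \emph{The constants implied by $O(\cdot)$ depend only on $n$ and $K_0$.} Note that $t_k=O(1)$ for $|k|\le K$. Put
\[
g(r)=(1-|r|)_+,\qquad g_k(r)=g(k/K)\,g(r/\theta-k).
\]
Then $g$ is positive definite, $g_k$ vanishes where $|r-k\theta|\ge\theta$, and $\sum_kg_k(r)=g(r/K_0)$. Each $g_k$ is the Fourier transform of a function of $L^1$ norm at most $1$. Integrating the modular group against this function gives contractions $a^0_{ik}\in\mathcal N$ with
\[
a_{ik}^0\xi=g_k(\log\Delta)x_i\xi,\qquad a^0_{i,-k}=(a_{ik}^0)^*.
\]
By Kaplansky's theorem there are contractions $a_{ik}\in B$ with $a_{i,-k}=a_{ik}^*$ and $\|a_{ik}-a_{ik}^0\|_{H_\mu}\le\theta^3$. We use these in the definitions of Section 5. Clearly
\begin{equation}\label{approx}
\Big\|x_i-\sum_ka_{ik}\Big\|_\mu\le\big\|\big(1-g(K_0^{-1}\log\Delta)\big)x_i\xi\big\|+O(\theta^2).
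\end{equation}

\begin{lemma}
Let $\omega_{ik}(y)=t_k\mu(y^*a_{ik})-t_{-k}\mu(a_{ik}y^*)$. There are numbers $\delta_{ik}\ge0$ with $\sum\delta_{ik}^2=O(\theta^2)$ such that, for $y\in B$,
\[
|\omega_{ik}(y)|\le\delta_{ik}\min(\|y\|_\mu,\|y^*\|_\mu)+O(\theta^3)\|y\|.
\]
\end{lemma}

\begin{proof}
The last term allows us to replace $a_{ik}$ by $a_{ik}^0$. We may then replace $y$ by $p_\mu yp_\mu$. The resulting expression is $\langle\zeta,y\xi\rangle$, where
\[
\zeta=(t_k-t_{-k}\Delta)a^0_{ik}\xi=t_k\big(1-\exp(-k\theta)\Delta\big)g_k(\log\Delta)x_i\xi .
\]
Both $\|\zeta\|$ and $\|\Delta^{-1/2}\zeta\|$ are $O(\theta)\|a_{ik}^0\xi\|$. Let $\delta_{ik}$ be the larger of them. It remains to note that $\|\Delta^{1/2}y\xi\|=\|y^*\xi\|$ and $\sum_k\|a^0_{ik}\xi\|^2\le1$.
\end{proof}

\begin{lemma}
For each self-adjoint $V\in B$ there are a model $\m$, of some size $d$, and a state $\chi$ of $\mathbb M_d\otimes B$ such that
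\[
\chi(Q_\m)=O(\theta^2),\qquad|\chi(1\otimes V)-\mu(V)|\le1/8 .
\]
\end{lemma}

\begin{proof}
Let $\hat g_k(r)=g_k(\log\frac{1-r}r)$, extended by zero at $0$ and $1$. This is continuous, and $\hat g_k(R_\mu)x_i=a_{ik}^0$ in $H_\mu$. Along the net of Lemma 4.1 we have
\[
\|a_{ik}-\hat g_k(R_\lambda)x_i\|_{H_\lambda}\to\|a_{ik}-a^0_{ik}\|_{H_\mu},
\]
as is seen by expanding the square. So there is a finite rank state $\lambda$ with $|\lambda(V)-\mu(V)|\le1/8$ and $\|a_{ik}-b_{ik}\|_\lambda\le2\theta^3$, where $b_{ik}=\hat g_k(R_\lambda)x_i$. Let $\lambda_1,\dots,\lambda_{d_0}$ be its non-zero eigenvalues. Then $b_{ik}$ is the operator on the span of $\xi_1,\dots,\xi_{d_0}$ with matrix
\[
(b_{ik})_{pq}=g_k(\log\lambda_p-\log\lambda_q)\,(x_i)_{pq}.
\]

Take a large integer $l_0$. For $p\le d_0$ and $1\le l\le l_0$, let $s_{pl}=\theta^{-1}\log\lambda_p-l$. Define $\alpha:B\to\mathbb M_{d_0}\otimes\mathbb M_{l_0}$ by
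\[
\alpha(y)_{(p,l),(q,l')}=g\big((l-l')/K\big)\,g(s_{pl}-s_{ql'})\,y_{pq}.
\]
This is the Schur product of a completely positive map with two positive matrices. So it is completely positive. It is unital because $g$ vanishes at the non-zero integers. Let $D=1\otimes\operatorname{diag}(1,\dots,l_0)$, and let $S_k\in\mathbb M_{l_0}$ have entry $1$ where $l-l'=k$ and $0$ elsewhere. Then $(\alpha,D)$ is a model, with $m_{ik}=b_{ik}\otimes S_k$.

Let $\zeta=l_0^{-1/2}(1,\dots,1)$ and let $\chi$ be the vector state of
\[
\Omega=\sum_p\lambda_p^{1/2}\,\delta_p\otimes\zeta\otimes\xi_p\in\mathbb C^{d_0}\otimes\mathbb C^{l_0}\otimes H.
\]
Then $\chi(1\otimes y)=\lambda(y)$. Also
\begin{multline*}
\big\|\big(t_k^{1/2}\,1\otimes1\otimes b_{ik}-t_{-k}^{1/2}\,b_{ik}^T\otimes1\otimes1\big)\Omega\big\|^2\\
=\sum_{p,q}|(b_{ik})_{pq}|^2\big(\sqrt{t_k\lambda_q}-\sqrt{t_{-k}\lambda_p}\big)^2 .
\end{multline*}
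In each non-zero term $|\log(\lambda_p/\lambda_q)-k\theta|\le\theta$, so the last factor is $O(\theta^2)\lambda_q$. Since $\sum_kg_k^2\le1$ and $\lambda(x_i^2)=1$, the sum over $i$ and $k$ is $O(\theta^2)$. To obtain $2\chi(Q_\m)$ we replace the first $b_{ik}$ by $a_{ik}$, and $b_{ik}^T\otimes1$ by $b_{ik}^T\otimes S_k^T$. As $\|S_k^T\zeta-\zeta\|^2\le K/l_0$, this moves each of the $O(1/\theta)$ vectors by $O(\theta^3)$ when $l_0$ is large enough.
\end{proof}

\section{Almost intertwining columns}

The first lemma turns an error which is small at a state into one which is small in norm.

\begin{lemma}
Let $x_1,\dots,x_n$ be symmetries in a unital $C^*$-algebra, and put $\Theta(y)=\frac1n\sum_ix_iyx_i$. Let $\mu$ be a state with $\mu\circ\Theta\le100\mu$. For each $\e>0$ there is $\eta>0$ with the following property. If $0\le b\le1$ and $\mu(b)<\eta$, there is $u$ with
\[
0\le u\le1,\qquad\|[u,x_i]\|<\e,\qquad\|ubu\|<\e,\qquad\mu(1-u)<\e .
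\]
\end{lemma}

\begin{proof}
Let $F=\frac12\sum_{j\ge0}200^{-j}\Theta^j(b)$. Then $b/2\le F\le1$, $\mu(F)\le\mu(b)$ and $x_iFx_i\le200nF$. Let $0<\kappa<1$. By operator monotonicity, $x_iF^\kappa x_i\le(200n)^\kappa F^\kappa$. Together with its conjugate by $x_i$, this gives $\|[F^\kappa,x_i]\|\le(200n)^\kappa-1$. Put $u=(1-2F^\kappa)_+$. Then $ubu\le2uFu\le2^{1-1/\kappa}$. So a small $\kappa$, independent of $b$, gives both norm estimates. Finally, $\mu(1-u)\le2\mu(F^\kappa)\le2\eta^\kappa$ by Jensen's inequality.
\end{proof}

For the rest of this section $e$ and $f$ are orthogonal projections in $M$, and $f$ is the sum of a sequence of orthogonal projections equivalent to $e$. We put $B=eMe$. As in Section 3, $L(\ell^2)\subset fMf$, and columns over $B$ are elements of $fMe$.

\begin{proposition}
Suppose $B$ has the WEP. Let $x_1,\dots,x_n$ be symmetries of $B$, let $\phi$ be a state of $M$ with $\phi(e)=1$, and let $\e>0$. Then there are a u.c.p.\ map $\alpha:B\to L(\ell^2)$, a contraction $s\in fMe$, finite rank projections $f_N\in L(\ell^2)$ increasing to $f$, a finite set $Y\subset B$ containing $e$, and $\delta>0$, with the following properties.

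(a) For each $i$, $\|\alpha(x_i)s-sx_i\|\le\e$.

(b) Each $s^*f_Ns$ lies in $C^*(Y)$. If $\pi:C^*(Y)\to M$ is any $*$-homomorphism with $\|\pi(y)e-y\|\le\delta$ for $y\in Y$, then
\[
\phi\Big(\sup_N\pi(s^*f_Ns)\Big)\ge1/10 .
\]
\end{proposition}

\begin{proof}
With $\Theta$ as in Lemma 7.1, let $\mu=\frac{99}{100}\sum_{j\ge0}100^{-j}\phi\circ\Theta^j$ on $B$. Then
\begin{equation}\label{mu}
\mu=\tfrac{99}{100}\phi+\tfrac1{100}\,\mu\circ\Theta .
\end{equation}
So Lemma 7.1 applies. Also $\mu(x_i(e-p_\mu)x_i)=0$, so $p_\mu$ commutes with each $x_i$. Choose $K_0$, $\theta$ and the $a_{ik}$ as in Section 6. We shall first take $K_0$ large and then take $\theta$ small.

Apply Proposition 5.3 with $c=\theta^{3/2}$. Let $\alpha$ be the direct sum of the u.c.p.\ maps of the models $\m_j$, and write $\mathbf m_{ik}$ for the direct sum of their matrices $m_{ik}$. Let $f_N$ be the projection onto the first $N$ summands. Stack the $v_j$ into a column $v\in fMe$. Then $v^*f_Nv=h_N$ and $h:=v^*v=\sup h_N\le3$. Put $z_{ik}=\mathbf m_{ik}v-va_{ik}$, so that $\sum t_kz_{ik}^*z_{ik}=\sup E_N$.

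\textbf{The error at $\mu$.} By polarisation, $\mathcal L$ is the difference of two finite sums of maps $y\mapsto b^*yb$. So we may take suprema in Proposition 5.3(i), and get
\[
\sum t_kz_{ik}^*z_{ik}\le\mathcal L(h)+3c .
\]
Now $\mathcal L(h)=\sum t_k\re(a_{ik}^*[h,a_{ik}])$ and $[h,a_{ik}]^*=-[h,a_{i,-k}]$. Hence
\[
2\mu(\mathcal L(h))=\re\sum\omega_{ik}([h,a_{ik}]),\qquad\text{where }[h,a_{ik}]=z_{i,-k}^*v-v^*z_{ik}.
\]
Let $S=\sum\|z_{ik}\|_\mu^2$. Apply Lemma 6.1, using $\|y\|_\mu$ for $y=v^*z_{ik}$ and $\|y^*\|_\mu$ for $y=z_{i,-k}^*v$. This gives $\mu(\mathcal L(h))\le O(\theta)S^{1/2}+O(\theta^2)$. So $S\le O(\theta)S^{1/2}+O(\theta^{3/2})$, whence $S=O(\theta^{3/2})$. Therefore
\[
\Big\|\sum_kz_{ik}\Big\|_\mu^2\le(2K+1)S=O(\theta^{1/2}).
\]
Put
\[
r_i=\alpha(x_i)v-vx_i=\sum_kz_{ik}+v\Big(\sum_ka_{ik}-x_i\Big).
\]
By \eqref{approx}, we can make each $\|r_i\|_\mu$ as small as we please by choosing $K_0$ and then $\theta$. We also take $\theta$ so small that the bound $O(\theta^2)$ in Lemma 6.2 is at most $c/4$.

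\textbf{Proof of (a).} Apply Lemma 7.1 to $b=(12n)^{-1}\sum_ir_i^*r_i$. With the above choices made suitably, we get $u\in B$ with $0\le u\le e$, $\|r_iu\|\le\e$, $\|[u,x_i]\|\le\e/2$ and $\mu(e-u)\le10^{-4}$. Let $s=vu/2$. Then $2(\alpha(x_i)s-sx_i)=r_iu+v[x_i,u]$, and (a) follows.

\textbf{Proof of (b).} Let $Y$ consist of $e$, $u$ and the $a_{ik}$. Then $h_N$ and $s^*f_Ns=\frac14uh_Nu$ lie in $C^*(Y)$. Let $\pi$ be as in (b), and put $h'=\sup\pi(h_N)$ and $V=eh'e$. By Proposition 5.3(ii), every model satisfies
\[
(\mathrm{id}\otimes\pi)(Q_\m)+c\,1\otimes h'\ge c\,1\otimes\pi(e).
\]
Compress this by $1\otimes e$. The matrices $m_{ik}$ are contractions. So, as $\delta\to0$, the compression of $(\mathrm{id}\otimes\pi)(Q_\m)$ tends to $Q_\m$ in norm, uniformly in $\pi$ and $\m$. Hence we can fix $\delta\le10^{-3}$ such that, for all such $\pi$ and all $\m$,
\[
Q_\m+c\,1\otimes V\ge\tfrac78c\,1\otimes e .
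\]
Apply the state given by Lemma 6.2 for this $V$. We obtain $\frac14+\mu(V)+\frac18\ge\frac78$, that is, $\mu(V)\ge\frac12$.

Let $y=\sup\pi(s^*f_Ns)=\frac14\pi(u)h'\pi(u)$. Then $\|eye-\frac14uVu\|\le2\delta$. Since $\|V\|\le3$ and $\|e-u\|_\mu\le10^{-2}$,
\[
\mu(eye)\ge\tfrac14\Big(\tfrac1{\sqrt2}-\tfrac{\sqrt3}{100}\Big)^2-2\delta\ge\tfrac{11}{100}.
\]
As $0\le y\le1$, \eqref{mu} gives $\phi(y)\ge1/10$.
\end{proof}

We pause to record an analogue of the equivalence of injectivity and semidiscreteness.

\begin{theorem}
A properly infinite monotone complete $C^*$-algebra $M$ has the WEP if, and only if, its identity map is a pointwise norm limit of maps $\beta\circ\alpha$, where $\alpha:M\to L(\ell^2)$ is u.c.p.\ and $\beta:L(\ell^2)\to M$ is u.c.p.\ and normal.
\end{theorem}

\begin{proof}
Given such maps, extend each $\alpha$ to $L(H)\supset M$ by Arveson's theorem. A pointwise weak$^*$ cluster point of the maps $\beta\circ\alpha:L(H)\to M^{**}$ is a weak expectation.

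Conversely, take $e\sim1$ and $f=1-e\sim1$, so that $B\cong M$. Fix symmetries $x_1,\dots,x_n$ of $B$ and $\e>0$. Consider the elements $s^*s$, where $s\in fMe$ is a contraction satisfying 7.2(a) for some u.c.p.\ map $\alpha$. They form a convex set, as one sees by taking weighted direct sums. By 7.2(b), with $\pi$ the inclusion, each state of $B$ is at least $1/10$ somewhere on this set. By the Hahn--Banach theorem some $s$ has $s^*s\ge e/20$. Since $\|[s^*s,x_i]\|\le2\e$, the isometric column $s_1=s(s^*s)^{-1/2}$ satisfies $\|s_1^*\alpha(x_i)s_1-x_i\|\to0$ as $\e\to0$. Put $\beta(y)=s_1^*ys_1$, and recall that the symmetries span a dense subspace of $B$.
\end{proof}

Next we dilate $s$ to a unitary, as Haagerup does for properly infinite von Neumann algebras \cite{Ha}. By the \emph{support} of a homomorphic image of the compact operators we mean the supremum of its projections.

\begin{proposition}
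Suppose $B$ has the WEP. Let $C$ be a separable unital $C^*$-subalgebra of $B$, let $X\subset C$ be finite, let $\phi$ be a state of $M$ with $\phi(e)=1$, and let $\e>0$. Put $B'=(e+f)M(e+f)$. There are a unital $*$-homomorphism $\rho:C\to B'$, a copy $J\subset B'$ of the compact operators on $\ell^2$, a finite set $Y\subset B$ and $\delta>0$, with the following properties.

(a) For $x\in X$, $\|\rho(x)e-x\|\le\e$.

(b) $\rho(C)J\subset J$.

(c) If $\pi:C^*(J\cup Y)\to M$ is a $*$-homomorphism with $\|\pi(y)e-y\|\le\delta$ for $y\in Y$, then the support $p$ of $\pi(J)$ satisfies $\phi(p)\ge1/20$.
\end{proposition}

\begin{proof}
By enlarging $C$ and decreasing $\e$, we may suppose that $X$ consists of symmetries. Split the copies of $e$ which make up $f$ into two infinite families, with sums $f'$ and $f-f'$. Apply Proposition 7.2 to $e$ and $f'$, with a small tolerance $\e'$. We may assume $\delta\le1/40$.

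By Stinespring's theorem there is a unital representation $\tilde\alpha:C\to L(\ell^2\oplus\ell^2)\subset fMf$ whose compression by $f'$ is $\alpha|_C$. For $x\in X$ we have $\|\alpha(x)^2s-s\|\le2\e'$, and so
\[
\|\tilde\alpha(x)s-\alpha(x)s\|^2=\|s^*(f'-\alpha(x)^2)s\|\le2\e'.
\]
Hence the commutator of $x+\tilde\alpha(x)$ with $s$ has norm at most $\e'+\sqrt{2\e'}$. Define a unitary of $B'$ by
\[
w=s-s^*+(e+f-s^*s-ss^*)^{1/2},
\]
and put $\rho(y)=w^*(y+\tilde\alpha(y))w$. Since $w$ is a fixed continuous function of $s-s^*$, (a) holds when $\e'$ is small. Let $J=w^*\mathcal Kw$, where $\mathcal K$ is the ideal of compact operators in $L(\ell^2\oplus\ell^2)$. Then (b) holds.

Since $fwe=s$, the projections $w^*f_Nw\in J$ satisfy $e(w^*f_Nw)e=s^*f_Ns$. So, in (c), $\pi(e)p\pi(e)\ge\sup\pi(s^*f_Ns)$. Hence $\phi(p)\ge\phi(\pi(e)p\pi(e))-2\delta\ge1/20$.
\end{proof}

\section{Approximately finite dimensional algebras}

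\begin{lemma}
Let $P$ be a unital $\sigma$-subalgebra of $M$ and let $q\in M$ be a projection. Let $(b_n)$ be positive elements of $P$ with $\sum\|b_nq\|<\infty$. Suppose that the partial sums of $\sum rb_nr$ are unbounded for every non-zero projection $r\le1-q$. Then $q\in P$.
\end{lemma}

\begin{proof}
Let $\e>0$. By discarding finitely many terms we may assume $\sum\|b_nq\|\le\e$. Let $S_N=\sum_{n\le N}b_n$ and $S_N'=(1-q)S_N(1-q)$. Then $\|S_N-S_N'\|\le2\e$. So the decreasing sequences $(1+S_N)^{-1}$ and $(1+S_N')^{-1}$, and hence their infima, differ by at most $2\e$. The first infimum lies in $P$. The second is $q+y$, where $0\le y\le1-q$.

If $y\ne0$, there are $\eta>0$ and a non-zero projection $r\le1-q$ with $\eta r\le y\le(1+S_N')^{-1}$ for all $N$. Then $\|r(1+S_N)r\|\le1/\eta$, contrary to hypothesis. So $y=0$, and $q$ is within $2\e$ of $P$. Since $P$ is norm closed, $q\in P$.
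\end{proof}

\begin{proposition}
Let $M$ be properly infinite and almost separably representable, and let it have the WEP. For each countable set $\mathcal S\subset M$ there is a unital AF subalgebra $A$ with $\mathcal S\subset\sigma(A)$.
\end{proposition}

\begin{proof}
Choose projections $e_n$ increasing to $1$, with $e_n\sim e_{n+1}-e_n\sim1$. Each $e_nMe_n$ is isomorphic to $M$, and so has the WEP. Let $\mathcal Q$ be a countable set of projections in $\bigcup e_nMe_n$ whose closed span contains every $e_n$ and every $e_nxe_n$ with $x\in\mathcal S$. By Lemma 3.1 it suffices to arrange that $\mathcal Q\subset\sigma(A)$.

Take a dense sequence of states. Compress them by the $e_n$ and normalise the non-zero results, to obtain a countable set $\Sigma$ of states. If $r$ is a non-zero projection then $\|e_nre_n\|\to1$, by Lemma 3.1. So $\sup\{\phi(r):\phi\in\Sigma\}=1$. Choose a sequence $(\phi_n)$ in $\Sigma$, with $\phi_n(e_n)=1$, in which each member of $\Sigma$ occurs infinitely often.

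\textbf{The induction.} We construct separable unital $C^*$-subalgebras $C_n$ of $e_nMe_n$, and fix a dense sequence in each. Let $C_1$ be generated by $e_1$ and the members of $\mathcal Q$ below it. Given $C_n$, choose $\e_n>0$ and a finite self-adjoint set $X_n\subset C_n$ as follows. Conditions involving $n-1$ are omitted when $n=1$.

(1) $2\e_n\le\min(\e_{n-1},\delta_{n-1})$.

(2) $X_n$ contains $\rho_{n-1}(X_{n-1})$ and $Y_{n-1}$.

(3) $X_n$ contains those of the first $n$ members of $\mathcal Q$ which lie below $e_n$.

(4) For each $m<n$, $X_n$ contains the images under $\rho_{n-1}\cdots\rho_m$ of the first $n$ terms of the dense sequence in $C_m$.

Apply Proposition 7.4 to $C_n,X_n,\phi_n,\e_n$, with $e=e_n$ and $f=e_{n+1}-e_n$. This gives $\rho_n,J_n,Y_n,\delta_n$. Let $C_{n+1}$ be generated by $\rho_n(C_n)$, $J_n$, $Y_n$ and the members of $\mathcal Q$ below $e_{n+1}$.

\textbf{The limit.} Let $x\in X_n$ and put $x_k=\rho_{k-1}\cdots\rho_n(x)$ for $k\ge n$. Then $x_k\in X_k$, so $\|(x_{k+1}-x_k)e_k\|\le\e_k$. The same holds for $x^*$. By (4) and Lemma 3.2, the strict limit
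\[
\pi_n(x)=\lim_k\rho_k\cdots\rho_n(x)
\]
exists for every $x\in C_n$. Each $\pi_n:C_n\to M$ is a unital $*$-homomorphism, $\pi_{n+1}\rho_n=\pi_n$, and
\begin{equation}\label{close}
\|\pi_n(x)e_n-x\|\le2\e_n\qquad(x\in X_n).
\end{equation}
Let $I_n=\pi_{n+1}(J_n)$ and let $p_n$ be its support. By (1), (2) and \eqref{close}, $\|\pi_{n+1}(y)e_n-y\|\le\delta_n$ for $y\in Y_n$. So Proposition 7.4(c) gives
\begin{equation}\label{large}
\phi_n(p_n)\ge1/20 .
\end{equation}

By 7.4(b), $\pi_n(C_n)I_n\subset I_n$. Also $I_m\subset\pi_n(C_n)$ for $m<n$. So $A_n=\mathbb C1+I_1+\dots+I_n$ is a $C^*$-algebra, $I_n$ is an ideal of it, and $A_n/I_n$ is a quotient of $A_{n-1}$. An extension of an AF algebra by an AF algebra is AF \cite{Bro}, and so is the closure of an increasing sequence of AF algebras \cite{Bra}. Hence the closure $A$ of $\bigcup A_n$ is AF.

\textbf{Generation.} Fix $q\in\mathcal Q$, and consider only those $n$ with $q\in X_n$; this excludes finitely many. The projection $q_n=\pi_n(q)$ multiplies $I_n$, so it commutes with $p_n$. Put $b_n=(1-q_n)p_n$. If $(u_k)$ is an increasing approximate unit of projections for $I_n$, then $b_n=\sup_k(1-q_n)u_k(1-q_n)$. So $b_n\in\sigma(A)$. By \eqref{close}, $\|b_nq\|\le2\e_n$, which is summable.

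Suppose that $\sum rb_nr$ is bounded for some non-zero projection $r\le1-q$. Choose $\phi\in\Sigma$ with $\phi(1-r)\le1/100$. Then $\phi(rb_nr)\to0$ and $\|b_n\|_\phi\le\|b_nr\|_\phi+1/10$. So $\limsup\phi(b_n)\le1/100$. For large $n$ we have $\phi(e_n)=1$, so \eqref{close} gives $\limsup\phi(q_n)\le\phi(q)\le1/100$. Since $p_n\le b_n+q_n$, it follows that $\limsup\phi(p_n)\le1/50$. But $\phi=\phi_n$ infinitely often, which contradicts \eqref{large}. By Lemma 8.1, $q\in\sigma(A)$.
\end{proof}

\begin{theorem}
Let $M$ be a properly infinite, almost separably representable, monotone complete $C^*$-algebra with the WEP. For each countable set $\mathcal S\subset M$ there is a unital copy $\mathcal F\subset M$ of the Fermion algebra with $\mathcal S\subset\sigma(\mathcal F)$. In particular, if $M$ is countably generated then it is strongly hyperfinite.
\end{theorem}

\begin{proof}
Choose $e\sim1$ and $(\iota_j)$ as in Lemma 3.3. Apply Proposition 8.2 to $eMe$ and the elements $\iota_i^*x\iota_j$, where $x\in\mathcal S$. Apply Lemma 3.3 to the resulting AF algebra. Then $\sigma(\mathcal F)$ contains every $\iota_j$ and every $\iota_i^*x\iota_j$. By Lemma 3.1 it contains $\mathcal S$.
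\end{proof}

\begin{corollary}
Let $M$ be an almost separably representable injective factor. The following are equivalent.

(i) $M$ is countably generated.

(ii) $M$ is approximately finite dimensional.

(iii) $M$ is strongly hyperfinite.
\end{corollary}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). If $M$ is infinite, as it is whenever it is wild, then Theorem 8.3 shows that (i) implies (iii). Otherwise $M$ is a finite von Neumann factor with separable predual, and we use \cite{Co}.
\end{proof}

REMARK A properly infinite $AW^*$-algebra is monotone $\sigma$-complete \cite{CP}, and so is monotone complete if it has a faithful state; see \cite{Ar} for a recent account. Thus ``monotone complete $C^*$-algebra'' may be replaced by ``$AW^*$-algebra'' in Theorem 8.3.

\section{Injective factors from idempotent ultrafilters}

It remains to examine condition (i) of Corollary 8.4. Our examples are monotone cross-products, so we need to know what generates such an algebra. Let a countable group $G$ act freely by homeomorphisms on a space $X$, with orbit relation $E$. Let $\mathcal M(E)$ be the algebra of Borel matrices on $E$ which define bounded operators on $\mathcal H=\ell^2(X)$, as in \cite[Section 8]{SW}. Let $u_g$ be the translation unitaries.

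\begin{lemma}
The diagonal and the unitaries $u_g$ generate $\mathcal M(E)$ as a $\sigma$-subalgebra.
\end{lemma}

\begin{proof}
Let $P$ be the $\sigma$-subalgebra which they generate. On a countable direct sum of copies of $\mathcal H$, the bounded operators with all entries in $P$ form a $C^*$-algebra, by polarisation. It is closed under monotone sequential limits. Call a closed subspace \emph{admissible} if its projection belongs to this algebra. Admissibility is preserved by orthogonal complements, countable intersections and closed spans. It is also preserved by inverse images and closures of images under such operators.

Call a Borel matrix $b$ on $E$, with square summable rows and columns, \emph{good} if some admissible $\Gamma\subset\mathcal H\oplus\mathcal H$ contains every $(\delta_y,b\delta_y)$ and is orthogonal to every $(-b^*\delta_y,\delta_y)$. If every column of $b$ has finite support, then $X$ is a countable union of Borel sets $Z$ with $b\chi_Z\in P$. So the closed span of the $(\delta_y,b\delta_y)$ is admissible, and $b$ is good. By symmetry, $b$ is also good if every row has finite support.

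Let $b_1,b_2,\dots$ be good, with subspaces $\Gamma_k$. Suppose all rows and columns of $b_k$ have norm at most $3^{2-k}$. Then $\sum b_k$ is good. For we may take $\Gamma$ to be the closure of the image of
\[
\{(\xi,\eta_1,\eta_2,\dots):(\xi,2^{-k}\eta_k)\in\Gamma_k\text{ for all }k\}
\]
under the map $(\xi,\eta_1,\eta_2,\dots)\mapsto(\xi,\sum2^{-k}\eta_k)$.

Now let $x\in\mathcal M(E)$ be a self-adjoint contraction. Enumerate $G$. Let $F_k(y)$ be the shortest initial segment of the orbit of $y$ outside which $x\delta_y$ has norm at most $9^{-k}$. Put $U_k=\{(z,y):z\in F_k(y)\}$, and let $W_k$ be the union of $U_k$ and its transpose. Let $b_{2k-1}$ be the restriction of $x$ to $U_k\setminus W_{k-1}$, and let $b_{2k}$ be its restriction to the rest of $W_k\setminus W_{k-1}$. The first has finite columns and the second has finite rows. All their rows and columns have norm at most $9^{1-k}$. So $x=\sum b_k$ is good. As $x$ is bounded, the subspace $\Gamma$ must be its graph. Hence $(1+x^2)^{-1}$ and $x(1+x^2)^{-1}$ lie in $P$, and so does $x$.
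\end{proof}

From now on $G=\bigoplus\mathbb Z_2$, regarded as the group of finite subsets of $\mathbb N$. We use the semigroup $(\beta G,+)$ of ultrafilters; see \cite{HS}. For $\mathbf q\in\beta G$ define a u.c.p.\ map on $L(\ell^2G)$ by the weak limit
\[
T_{\mathbf q}(x)=\lim_{g\to\mathbf q}u_gxu_g .
\]
Then $T_{\mathbf q}T_{\mathbf q'}=T_{\mathbf q+\mathbf q'}$. Let $\mathbf p$ be a non-principal idempotent. The range $M_{\mathbf p}$ of $T_{\mathbf p}$, with the product of Choi and Effros \cite{CE}, is a small injective $C^*$-algebra.

The map $T_{\mathbf p}$ is multiplicative on $\ell^\infty(G)$. So $T_{\mathbf p}(\ell^\infty(G))$ is a translation invariant, injective $C^*$-subalgebra $C(S)$ of $\ell^\infty(G)$. For a character $\chi$ of $G$ we have $T_{\mathbf q}(\chi)=\chi(\mathbf q)\chi$, where $\chi(\mathbf q)=\lim_{g\to\mathbf q}\chi(g)$. Idempotence gives $\chi(\mathbf p)=1$, so $C(S)$ contains all characters. Hence the points of $G$ form a free dense orbit in $S$. Since $T_{\mathbf p}(\delta_g)=0$, the space $S$ has no isolated points.

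The monotone cross-product $M(C(S),G)$ consists of the bounded matrices $[a_{g,h}]$ over $C(S)$ with $a_{g+k,h+k}(t)=a_{g,h}(k+t)$ \cite[Section 9]{SW}. Evaluation at $0\in G$ is a unital complete isometry of it onto $M_{\mathbf p}$, and hence an isomorphism. So $M_{\mathbf p}$ is a factor, because the action is free and ergodic. It is wild because its maximal abelian subalgebra $C(S)$ is not a von Neumann algebra, $S$ being separable without isolated points.

\begin{theorem}
Let $\mathbf p$ be an idempotent in the smallest ideal of $\beta G$. Then $M_{\mathbf p}$ is a small injective factor which is not countably generated, and so is not AFD.
\end{theorem}

\begin{proof}
The set $\mathbf p+\beta G+\mathbf p$ is a group with identity $\mathbf p$ \cite{HS}. For $\mathbf q$ in this group, $T_{\mathbf q}$ restricts to a unital complete order automorphism of $M_{\mathbf p}$, that is, to a $*$-automorphism. The map $\mathbf q\mapsto(\chi(\mathbf q))_\chi$ is a homomorphism of $\beta G$ onto the Bohr compactification of $G$, which has $2^{\mathfrak c}$ elements. It sends $\mathbf p$ to the identity, so it is still surjective on $\mathbf p+\beta G+\mathbf p$. Hence $M_{\mathbf p}$ has at least $2^{\mathfrak c}$ automorphisms. But $M_{\mathbf p}$ has cardinality $\mathfrak c$, and an automorphism is determined by its values on a generating set. So a countable generating set would allow only $\mathfrak c$ automorphisms.
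\end{proof}

An \emph{ordered-union ultrafilter} is one with a base of sets $H\setminus\{0\}$, where $H$ is the subgroup generated by non-empty sets $b_1,b_2,\dots$ with $\max b_i<\min b_{i+1}$. Such ultrafilters are idempotent, and they exist under the continuum hypothesis \cite{Bl}.

\begin{theorem}
Let $\mathbf p$ be an ordered-union ultrafilter. Then $M_{\mathbf p}$ is a small wild factor which is both injective and strongly hyperfinite.
\end{theorem}

\begin{proof}
Let $A_0\subset C(S)$ be the algebra of functions which depend on finitely many coordinates. Let $\chi_U$ be a projection of $C(S)$, where $U\subset G$. If $g\in U$ then $g+U\in\mathbf p$. So $U$ contains a coset $g+H$, with $H\in\mathbf p$ as above. The function $\chi_{g+H}$ is fixed by $T_{\mathbf p}$. Since $H$ is closed in the product topology of $G$, this function is the pointwise infimum of a decreasing sequence in $A_0$. Hence it lies in $\sigma(A_0)$. As $U$ is a countable union of such cosets, $\chi_U\in\sigma(A_0)$. Thus $\sigma(A_0)=C(S)$.

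By \cite[Lemma 9.3]{SW}, $M(C(S),G)$ is the image of an algebra $\mathcal M(E)$ under a $\sigma$-normal homomorphism which respects the diagonal and the $u_g$. By Lemma 9.1, it is generated by $A_0$ and the $u_g$. Now apply Corollary 8.4.
\end{proof}

Two questions remain. Can a wild, countably generated, small injective factor be constructed in ZFC alone? And in Theorem 8.3, can the separable state space be replaced by a single faithful state? Separability was used only to obtain the set $\Sigma$ in Proposition 8.2.

\end{document}
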